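# Mechanism design reduces to algorithm design: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Daskalakis and Weinberg proved that Bayesian mechanism design for any concave objective reduces to optimizing that objective plus virtual welfare and virtual revenue. The reduction takes polynomial time and preserves approximation ratios. We give a short, elementary proof of the full theorem. The algorithm keeps one weight per incentive constraint and updates the weights multiplicatively, without normalizing them. One telescoping inequality then gives both the approximation ratio and the incentive guarantee. No linear program is solved, and the only outside result used is Hoeffding's inequality.

## 1. Introduction

### Previous work

Our subject is the main theorem of Cai, Daskalakis and Weinberg [1, Theorem 4]. Their proof applies the ellipsoid method to a linear program over the polytope of "implicit forms" of mechanisms. It needs:

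- the "weird separation oracle" of [3], which is itself an ellipsoid computation;
- the replacement of the prior by a sampled proxy, analyzed in [2];
- a derandomization of the given approximation algorithm, from [3];
- a bound on the bit complexity of the polytope's vertices;
- a convex decomposition that turns the solution into a mechanism.

Daskalakis and Weinberg [4] extend the reduction to minimization and to bicriterion approximations, again through a weird separation oracle. For revenue, Cai, Oikonomou, Velegkas and Zhao [5] post-process the output of [1] to make it exactly incentive compatible.

The simplest earlier approach that we know of is the multiplicative-weights method of Bhalgat, Gollapudi and Munagala [6]. They put weights on the equations linking interim and ex-post variables. Each round solves a linear program containing the incentive constraints and a revenue target. Their running time is polynomial in the inverse of the smallest type probability, a dependence they leave to future work. It is therefore only pseudo-polynomial and does not give the theorem of [1]. Zhang et al. [7] apply no-regret learning to a Lagrangian of the incentive constraints, for linear objectives in explicitly given extensive-form games.

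### What is new

We prove the full theorem of [1] without any of the five components above. To our knowledge, this is the first proof that avoids the ellipsoid method.

The difficulty for an elementary proof is scale. The theorem allows type probabilities as small as $2^{-b}$ and objective values as large as $2^b$, yet demands time polynomial in $b$. Three choices deal with this.

1. We put the weights on the interim incentive constraints themselves. Their violations lie in $[-2,2]$ and are easy to estimate, however rare a type is.
2. We keep the coefficient of the objective equal to $1$ and never normalize the weights. The range of the objective then enters only through its logarithm, and the optimum need not be guessed.
3. We underestimate the violations, so that sampling error cannot inflate the total weight.

The proof also gives slightly more than [1]. The objective can be any bounded concave function, and the reduction never evaluates it. An additive loss of $\delta$ in the objective costs time polynomial in $\log(1/\delta)$.

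The ingredients are standard. Reading the Lagrangian of the incentive constraints as a virtual objective is classical; our version follows Cai, Devanur and Weinberg [8]. That the ratio $\alpha$ survives because these constraints are homogeneous is also used in [1]. The update is the usual multiplicative one [9]. Its analysis follows the pattern of exponential pricing [10] and of Neely's drift-plus-penalty method [11] with an exponential potential, as in Sinha and Vaze [12]. We prove everything we need from these ideas below.

## 2. The theorem

We use the model of [1].

**Bidders.** There are $m$ bidders and a set $\mathcal F$ of feasible outcomes. Bidder $i$ has a finite set $T_i$ of types. Each type is a function $\mathcal F\to[0,1]$ from a class $\mathcal V$. Types are independent, and bidder $i$ has type $s$ with probability $q_i(s)>0$. Let $N=\sum_i|T_i|$. Let $b$ bound the bit length of all the numbers $q_i(s)$ and $s(x)$. Evaluating a type counts as one step.

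**Mechanisms.** A *lottery* $Z$ is a distribution over pairs $(x,p)\in\mathcal F\times[0,1]^m$ of an outcome and a price vector. (This is the price range of [1, Appendix C.2]; see also Corollary 4.) A *mechanism* $M$ maps each reported profile $t=(t_1,\dots,t_m)$ to a lottery $M(t)$. Put
$$u_i(s,Z)=\mathbb E_{(x,p)\sim Z}[s(x)-p_i],\qquad U_i^M(s,r)=\mathbb E_{t_{-i}}\,u_i\big(s,M(r,t_{-i})\big).$$
Thus $U_i^M(s,r)$ is the interim utility of type $s$ when it reports $r$. Let the extra report $\bot$ mean staying out, so that $U_i^M(s,\bot)=0$.

**Constraints.** A *deviation* is a triple $j=(i,s,r)$ with $s\in T_i$ and $r\in T_i\cup\{\bot\}$. We allow $r=s$. There are $K\le 2N^2$ deviations. The *gain* from $j$ is
$$g_j(M)=U_i^M(s,r)-U_i^M(s,s)\in[-2,2].$$
The mechanism is Bayesian incentive compatible (BIC) if all gains with $r\ne\bot$ are at most $0$. It is individually rational (IR) if all gains with $r=\bot$ are at most $0$. Replacing $0$ by $\varepsilon$ defines $\varepsilon$-BIC and $\varepsilon$-IR.

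**Objective.** The objective $\mathcal O(t,Z)$ is nonnegative and is concave under mixtures of lotteries. Write
$$\operatorname{Obj}(M)=\mathbb E_t\,\mathcal O(t,M(t)).$$
Let $\mathrm{OPT}$ be the supremum of $\operatorname{Obj}(M)$ over BIC and IR mechanisms. A fixed outcome at price zero is such a mechanism, so $\mathrm{OPT}\ge0$.

**The algorithmic problem.** We need only the two-function case of the problem $\mathrm{SADP}(\mathcal F,\mathcal V,\mathcal O)$ of [1], with coefficient $1$ on $\mathcal O$. An instance consists of a profile $t$, numbers $c_1,\dots,c_m$, and positive linear combinations $f_1,f_2$ of functions in $\mathcal V$. The goal is to maximize, over lotteries $Z$,
$$\Phi(Z)=\mathcal O(t,Z)+\mathbb E_{(x,p)\sim Z}\Big[f_1(x)-f_2(x)+\sum_i c_ip_i\Big].$$

We are given a possibly randomized $\alpha$-approximation algorithm $G$, where $0<\alpha\le1$. It outputs a lottery $Z_G$ such that
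$$\mathbb E\,\Phi(Z_G)\ge\alpha\,\Phi(Z)\quad\text{for every lottery }Z,$$
where the expectation is over the coins of $G$. Let $\mathrm{rt}_G(\ell)$ bound the time to run $G$ on an input of length at most $\ell$ and draw a pair $(x,p)$ from its output.

**Theorem 1.** *Suppose $0\le\mathcal O\le H$ for a given integer $H\ge1$. Let $\varepsilon,\delta,\gamma$ be reciprocals of positive integers. There is a randomized algorithm that outputs a mechanism $\bar M$ such that, with probability at least $1-\gamma$,*
$$\bar M\text{ is }\varepsilon\text{-BIC and }\varepsilon\text{-IR},\qquad \operatorname{Obj}(\bar M)\ge\alpha\,\mathrm{OPT}-\delta .$$
*For some $\ell=\mathrm{poly}(N,\,b,\,1/\varepsilon,\,\log(H/\delta),\,\log(1/\gamma))$, the algorithm makes at most $\ell$ calls to $G$ and runs in time $\mathrm{poly}(\ell,\mathrm{rt}_G(\ell))$. Running $\bar M$ takes one call to $G$, within the same time bound.*

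**This contains Theorem 4 of [1].** There, $\mathcal O(t,\cdot)$ is a minimum of linear functions of the outcome probabilities and prices, with $b$-bit coefficients. So $H=(m+2)2^b$ is a valid bound. Take $\delta=\varepsilon$ and $\gamma=2^{-(N+b+1/\varepsilon)}$. Then $\ell=\mathrm{poly}(N,b,1/\varepsilon)$, and except with exponentially small probability we obtain an $\varepsilon$-BIC mechanism of value at least $\alpha\,\mathrm{OPT}-\varepsilon$. These are the guarantees stated in [1].

That statement makes no IR claim about its output, and its algorithm imposes IR with respect to the sampled proxy prior. We prove $\varepsilon$-IR in general. Section 4 gives exact IR for revenue and for every objective that ignores prices.

## 3. Proof of Theorem 1

### Step 1. Each weight vector defines a mechanism

Let $w=(w_j)$ be a vector of positive weights, one for each deviation. For a profile $t$ and a lottery $Z$, define
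$$L_w(t,Z)=\sum_i\frac1{q_i(t_i)}\Big(\sum_{r\in T_i\cup\{\bot\}}w_{i,t_i,r}\,u_i(t_i,Z)-\sum_{s\in T_i}w_{i,s,t_i}\,u_i(s,Z)\Big).$$

Maximizing $\mathcal O(t,Z)+L_w(t,Z)$ over $Z$ is an instance of SADP. Indeed, with $a_i=\sum_r w_{i,t_i,r}/q_i(t_i)$ and $d_{i,s}=w_{i,s,t_i}/q_i(t_i)$, the instance is
$$f_1=\sum_i a_i\,t_i,\qquad f_2=\sum_i\sum_{s\in T_i}d_{i,s}\,s,\qquad c_i=\sum_{s\in T_i}d_{i,s}-a_i. \tag{1}$$

Let $M_w$ be the mechanism that, on reports $t$, runs $G$ on this instance and draws from the resulting lottery.

**Lemma 2.** $\ \operatorname{Obj}(M_w)-w\cdot g(M_w)\ge\alpha\,\mathrm{OPT}$.

*Proof.* For any function $h$ of the profile, independence gives
$$\mathbb E_t\big[h(t)/q_i(t_i)\big]=\sum_{t_i\in T_i}\mathbb E_{t_{-i}}h(t_i,t_{-i}).$$
Hence every mechanism $M$ satisfies
$$\mathbb E_t\,L_w(t,M(t))=\sum_{(i,s,r)}w_{i,s,r}\big(U_i^M(s,s)-U_i^M(s,r)\big)=-\,w\cdot g(M). \tag{2}$$

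Now let $M$ be BIC and IR. The lottery $M_w(t)$ is the mixture of the outputs of $G$ over its coins. By concavity and the guarantee of $G$,
$$\mathcal O(t,M_w(t))+L_w(t,M_w(t))\ge\alpha\big(\mathcal O(t,M(t))+L_w(t,M(t))\big).$$
Average over $t$, and use (2) and $g(M)\le0$:
$$\operatorname{Obj}(M_w)-w\cdot g(M_w)\ge\alpha\big(\operatorname{Obj}(M)-w\cdot g(M)\big)\ge\alpha\operatorname{Obj}(M).$$
Take the supremum over $M$. ∎

### Step 2. Update the weights

Set
$$\eta=\frac{\varepsilon}{25},\qquad A=\frac{8KH}{\varepsilon\delta},$$
and let $R$ be a power of two with $R\ge200\,\varepsilon^{-2}\ln A$ and $R=O(\varepsilon^{-2}\ln A)$. Note that $\eta R\ge1$.

> **Algorithm.** Start with $w^1_j=\delta/K$ for every deviation $j$. For $k=1,\dots,R$, write $M_k=M_{w^k}$ and do the following.
>
> 1. By sampling (Step 3), find for every $j$ a number $\hat g^k_j$ with
> $$g_j(M_k)-\varepsilon/2\ \le\ \hat g^k_j\ \le\ g_j(M_k). \tag{3}$$
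> 2. Set $w^{k+1}_j=w^k_j\,(1+\eta\,\hat g^k_j)$ for every $j$.
>
> Output the mechanism $\bar M$ that picks $k\in\{1,\dots,R\}$ uniformly at random and runs $M_k$.

**Lemma 3.** *If (3) holds in every round, then $\operatorname{Obj}(\bar M)\ge\alpha\,\mathrm{OPT}-\delta$, and $g_j(\bar M)\le\varepsilon$ for every $j$.*

*Proof.* Since $|\hat g^k_j|\le5/2$, we have $|\eta\hat g^k_j|\le1/10$, so the weights stay positive. Let $W_k=\sum_jw^k_j$. By (3) and Lemma 2,
$$W_{k+1}-W_k=\eta\,w^k\cdot\hat g^k\le\eta\,w^k\cdot g(M_k)\le\eta\big(\operatorname{Obj}(M_k)-\alpha\,\mathrm{OPT}\big).$$
Sum over $k$, and use $W_1=\delta$ and concavity:
$$0<W_{R+1}\le\delta+\eta R\,\big(\operatorname{Obj}(\bar M)-\alpha\,\mathrm{OPT}\big). \tag{4}$$
Both claims follow from (4).

*The objective.* The right side of (4) is positive and $\eta R\ge1$. Therefore $\operatorname{Obj}(\bar M)\ge\alpha\,\mathrm{OPT}-\delta$.

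*The incentives.* By (4), every final weight is at most $\delta+\eta RH\le2\eta RH$. We show that a deviation with gain above $\varepsilon$ would have a larger weight.

The inequality $\ln(1+y)\ge y-y^2$ holds for $|y|\le1/2$. Together with (3), it gives
$$\ln(1+\eta\hat g^k_j)\ge\eta\hat g^k_j-\tfrac{25}{4}\eta^2\ge\eta\big(g_j(M_k)-\tfrac34\varepsilon\big).$$
Suppose $g_j(\bar M)>\varepsilon$. Since $g_j(\bar M)$ is the average of the numbers $g_j(M_k)$, summing over $k$ yields
$$w_j^{R+1}>\frac{\delta}{K}\,e^{z},\qquad\text{where } z=\frac{\varepsilon\eta R}{4}\ge2\ln A.$$
Now $e^{z/2}\ge A$ and $e^{z/2}\ge z$. So $w_j^{R+1}>(\delta/K)\,Az=2\eta RH$, a contradiction. ∎

### Step 3. Sampling and running time

**Sampling.** Let $n=\lceil512\,\varepsilon^{-2}\ln(2N^2R/\gamma)\rceil$. In round $k$, for each bidder $i$ and each $r\in T_i$, run $M_k$ on $n$ profiles $(r,t_{-i})$. Use a fresh $t_{-i}$ and fresh coins each time. For each $s\in T_i$, estimate $U_i^{M_k}(s,r)$ by the average of $s(x)-p_i$ over these runs.

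Conditioned on the earlier rounds, this is an average of $n$ independent unbiased samples in $[-1,1]$. By Hoeffding's inequality [13], such an average misses its mean by more than $a$ with probability at most $2e^{-na^2/2}$. Take $a=\varepsilon/16$. There are at most $N^2R$ estimates, so with probability at least $1-\gamma$ all of them are accurate to within $\varepsilon/16$.

On this event, taking differences estimates each $g_j(M_k)$ to within $\varepsilon/8$. Subtract $\varepsilon/8$ from that estimate and round down to a multiple of $\varepsilon/4$. The result $\hat g^k_j$ satisfies (3), so Lemma 3 applies.

**Running time.** The algorithm makes $RNn$ calls to $G$. Whether or not the estimates are accurate, each factor $1+\eta\hat g_j^k$ is a multiple of $\varepsilon^2/100$ lying in $(0,2)$. Every weight is therefore a rational number with $O(R\log(2/\varepsilon)+\log(K/\delta))$ bits. The coefficients in (1) are signed sums of $O(N)$ weights, divided by a $b$-bit probability. So all inputs to $G$ have polynomial length, and all arithmetic fits within the stated time.

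If only fair coins are available, draw types by rejection sampling, with each trial succeeding with probability at least $1/2$. Aborting when a draw needs more than $\lceil\log_2(mRNn/\gamma)\rceil$ trials adds at most $\gamma$ to the failure probability. Halve $\gamma$ to compensate.

This proves Theorem 1. ∎

## 4. Special objectives

For three classes of objectives, [1] shows that a weaker algorithm $G$ suffices. These refinements follow directly. Case (c) is the revenue reduction [1, Theorem 2].

**Corollary 4.** *In Theorem 1 it suffices to have $\alpha$-approximation algorithms for the following problems.*

- *(a) If $\mathcal O$ ignores prices: maximizing $\mathcal O+\mathbb E[f_1(x)-f_2(x)]$.*
- *(b) If $\mathcal O$ depends only on prices: maximizing $\mathcal O+\sum_ic_i\,\mathbb E[p_i]$ and, separately, maximizing $f_1(x)-f_2(x)$.*
- *(c) If $\mathcal O$ is revenue: maximizing $f_1(x)-f_2(x)$.*

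*In cases (a) and (c), allowing arbitrary real prices does not change $\mathrm{OPT}$. In these two cases the output can also be made exactly IR and $\varepsilon$-BIC, with value at least $\alpha\,\mathrm{OPT}-\varepsilon$.*

*Proof.* In each case $\Phi$ is the sum of an outcome part and a price part. Combining $\alpha$-approximate solutions to the two parts gives an $\alpha$-approximate solution for $\Phi$.

In (a) and (c), the price part has the form $\sum_ic_i'\,\mathbb E[p_i]$. It is maximized by setting $p_i=1$ when $c_i'>0$ and $p_i=0$ otherwise. The maximum is nonnegative, so this exact solution is also $\alpha$-approximate.

*Real prices.* Take any BIC and IR mechanism with real prices. Charge each report its interim expected price instead. If the smallest price of some bidder is negative, raise all of that bidder's prices equally until the smallest is $0$. This preserves BIC and the allocation, and does not lower revenue. IR still holds, because every type could make the report that costs $0$. Finally, IR forces every price to be at most $1$.

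*Exact IR.* Let $P_i(r)\ge0$ be the interim price of report $r$ in $\bar M$. Sample as in Step 3 to find, with high probability, numbers
$$\hat P_i(r)\in[P_i(r)-2\varepsilon,\ P_i(r)-\varepsilon].$$
Keep the allocation rule of $\bar M$ and charge $\max\{0,\hat P_i(r)\}$.

Since $\bar M$ is $\varepsilon$-IR, the interim value of a truthful type $r$ is at least $\max\{0,P_i(r)-\varepsilon\}$. So the new mechanism is IR. Each interim price falls by an amount in $[0,2\varepsilon]$. The new mechanism is therefore $3\varepsilon$-BIC and loses at most $2m\varepsilon$ in revenue. Run the construction with $\varepsilon/(2m+1)$ in place of both $\varepsilon$ and $\delta$. ∎

**Remark (bicriterion approximations).** Suppose, as in [4], that $G$ meets its guarantee only after the term $\mathcal O$ in the value of its own output is multiplied by some $\beta\ge1$. Then Lemma 2 holds with $\beta\operatorname{Obj}(M_w)$ in place of $\operatorname{Obj}(M_w)$. The proof of Lemma 3, applied to $\beta\operatorname{Obj}$ and $\beta H$, gives $\operatorname{Obj}(\bar M)\ge(\alpha/\beta)\,\mathrm{OPT}-\delta$ with the same incentive guarantees.
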